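\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Err}{\mathrm{Err}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{\bf A Sharp Criterion for the Validity of Cross-Validation with Correlated Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cross-validation (CV) with random folds can be badly optimistic on correlated data, yet in many applications it works well. We determine when it is valid for every learning algorithm. The data are arbitrary noisy functions of $O(\log n)$ latent Gaussian fields, whose correlation matrices are well conditioned but need have no particular structure. Call a group of observations dense if its total correlation exceeds $\log n$ for each member beyond the first. Up to an arbitrarily small margin in this threshold, K-fold CV is asymptotically unbiased for all algorithms and bounded losses if and only if dense groups cover a vanishing fraction of a training sample. Otherwise CV can report predictive skill for covariates that are independent of the response. For stationary fields the critical number of covariates is $\log n$ divided by Szeg\H{o}'s entropy integral. There the smallest leave-one-out error attainable with meaningless covariates drops from the variance of the response to its kriging variance.
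\end{abstract}

\section{INTRODUCTION}

Predictive models in ecology, remote sensing and medicine are routinely trained on observations that are correlated through space, time or cluster membership. A typical example is
\begin{equation}\label{example}
y_i=g(x_i)+b_i+\epsilon_i,\qquad i\in\{1,\dots,n\},
\end{equation}
where $i$ is a site, $b$ is an unobserved random field, and each coordinate of $x$ is itself a correlated field. A random forest or a neural network is fitted to the pairs $(x_i,y_i)$ and then used in a new region, where all the fields have new realizations. Its error there is usually estimated by K-fold cross-validation (CV) with random folds.

The evidence on this practice is mixed. Random folds perform well in many time series problems (Bergmeir, Hyndman and Koo 2018). They have also certified maps with almost no predictive power (Ploton et al.\ 2020), and models whose covariates were derived from paintings (Fourcade, Besnard and Secondi 2018). Rabinowicz and Rosset (2022) showed that CV is unbiased when the split reproduces the joint distribution of the training and prediction data. For new realizations this condition fails, and they computed the resulting bias for predictors that are linear in the response. This leaves open when the bias can be substantial for a general algorithm.

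We answer this question for latent Gaussian models with well-conditioned correlation matrices. Let $C(B)$ be the total correlation of the fields on a set $B$ of sites, i.e., the Kullback--Leibler divergence of their joint law from independence. What matters is whether sets with
\[
C(B)>(|B|-1)\log n
\]
cover a non-negligible part of a training sample. If they do not, with a small margin in the threshold, the bias of CV tends to zero uniformly over all algorithms and bounded losses (Theorem~\ref{valid}). This includes leave-one-out CV (LOO), needs no stability assumption, and allows each held-out response to be strongly correlated with training responses. If they do, again with a margin, CV has a bias of constant order, even for some predictors that are linear in the response (Theorem~\ref{invalid}).

The intuition is that an algorithm can exploit the neighbors of a held-out point only if it can find them, and finding one point among $n$ takes $\log n$ units of information. The difficulty is to show that no other route exists, whatever the correlation structure. Along the way we obtain a formula for the dependence that survives when a sample is shuffled (Theorem~\ref{entropy}).

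Section~\ref{main} contains the setting, the theorems and their proofs, and a comparison with earlier work. Section~\ref{settings} evaluates the criterion for spatial, temporal, clustered and densely correlated data.

\section{CV FOR ARBITRARY ALGORITHMS}\label{main}

\subsection{K-fold Estimator and Latent Fields}

Let $Z\in\R^{n\times p}$ have independent centered Gaussian columns, which we call \textit{fields}. Its rows $z_1,\dots,z_n$ are indexed by the \textit{sites} $[n]=\{1,\dots,n\}$. There are $q$ types of fields, and the $p_\alpha\ge1$ fields of type $\alpha$ have covariance matrix $R_\alpha$, with unit diagonal. We assume throughout:
\begin{equation}\tag{A}
q\text{ and }\Lambda\text{ are fixed},\qquad p=O(\log n),\qquad \Lambda^{-1}I\preceq R_\alpha\preceq\Lambda I\ \text{ for all }\alpha .
\end{equation}
Everything else may depend on $n$. Since the sequence of models is arbitrary, error terms are uniform over models that satisfy (A) with given constants. We write $\ell=\log n$.

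Given $Z$, the observations $(x_i,y_i)$ are drawn independently from $P(\cdot\mid z_i)$, where $P$ is an arbitrary probability kernel. Thus responses may be discrete, covariates may be nonlinear functions of the fields, and any number of i.i.d.\ covariates may be added. A prediction point $(x_{te},y_{te})$ is drawn from $P(\cdot\mid z_{te})$, with $z_{te}\sim N(0,I_p)$ independent of the data.

The observations are put in uniformly random order and cut into $K$ equal folds, $2\le K\le n$. Let $T_{-k}$ be the list of the $m=n-n/K$ pairs outside fold $k$. An \textit{algorithm} is any measurable map $\hat y(x;T_{-k})$. It may depend on the model, but it learns about the sites of the observations only through the pairs $(x_i,y_i)$. For a loss $L$, let
\[
CV=\frac1n\sum_{k=1}^K\sum_{i\in\text{fold }k}L\big(y_i,\hat y(x_i;T_{-k})\big),\qquad
\Err_k=\E\big[L\big(y_{te},\hat y(x_{te};T_{-k})\big)\mid T_{-k}\big].
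\]
Put $\Err=K^{-1}\sum_k\Err_k$. Following Rabinowicz and Rosset (2022), the bias of CV is $w_{cv}=\E\,\Err-\E\,CV$.

For a correlation matrix $\Sigma$ let $c(\Sigma)=-\frac12\log\det\Sigma\ge0$. The total correlation of $B\subseteq[n]$ is
\[
C(B)=\sum_\alpha p_\alpha\,c\big(R_\alpha[B]\big),
\]
where $R_\alpha[B]$ is the principal submatrix on $B$. Conditional variances lie in $[1/\Lambda,1]$, so
\begin{equation}\label{increment}
0\le C(B\cup\{i\})-C(B)\le\tfrac12\,p\log\Lambda=O(\ell).
\end{equation}

\begin{definition}
A set $B$ is \textup{$\lambda$-dense} if $|B|\ge2$ and $C(B)\ge\lambda(|B|-1)\log n$. Let $U$ be a uniformly random set of $m+1$ sites. Define
\[
\theta_n(\lambda)=\frac1n\,\E\big[\text{largest number of sites covered by disjoint $\lambda$-dense subsets of }U\big].
\]
\end{definition}

The set $U$ represents a training sample together with one held-out point. For LOO, $U=[n]$.

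\subsection{A General Formulation of the Dependence in a Shuffled Sample}

Let $\pi$ be a uniformly random permutation, and let $Z^\pi$ have $z_i$ in row $\pi(i)$. We call $\pi(i)$ the \textit{position} of site $i$, and write $R_\alpha^\pi$ for the correspondingly permuted matrix. For a partition $\cP$ of the sites put
\[
C(\cP)=\sum_{B\in\cP}C(B),\qquad r(\cP)=n-|\cP|,\qquad \Psi_\lambda=\max_\cP\big\{C(\cP)-\lambda\,r(\cP)\,\ell\big\}.
\]
We write $H$ for Shannon entropy and $I(\cdot\,;\cdot)$ for mutual information. Let $D(V\mid G)$ be the expected Kullback--Leibler divergence of the conditional law of $V$ given $G$ from the standard Gaussian law. It obeys the chain rule, and
\begin{equation}\label{conditioning}
D(V\mid G,W)=D(V\mid G)+I(V;W\mid G).
\end{equation}
The goal of this section is to show that $D(Z^\pi)=\Psi_1+o(n\ell)$.

Two elementary facts are used repeatedly. First, for matrices with spectrum in $[1/\Lambda,\Lambda]$, Taylor's formula gives
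\begin{equation}\label{taylor}
\frac{\|\Sigma'-\Sigma\|_F^2}{4\Lambda^2}\le c(\Sigma')-c(\Sigma)+\tfrac12\tr\big[\Sigma^{-1}(\Sigma'-\Sigma)\big]\le\frac{\Lambda^2\|\Sigma'-\Sigma\|_F^2}{4}.
\end{equation}
Second, for $0<t\le1/(2\Lambda)$ we can write
\begin{equation}\label{nugget}
Z=\sqrt{1-t}\,Z_++\sqrt t\,\xi,
\end{equation}
where $\xi$ is a standard Gaussian matrix independent of $Z_+$, and $Z_+$ has correlation matrices $I+(R_\alpha-I)/(1-t)$. These satisfy (A) with $2\Lambda$ in place of $\Lambda$. Eigenvalues move by $O(t)$, so the total correlations of $Z_+$ satisfy
\begin{equation}\label{continuity}
C_+(B)=C(B)+O(t\ell|B|).
\end{equation}

We also use two published inequalities.
\begin{itemize}
\item \textit{HSI inequality} (Ledoux, Nourdin and Peccati 2015, Theorem 2.2). Let $V$ be a centered random vector with smooth density $\rho$ relative to $N(0,I)$. Suppose that $\E[V\cdot\nabla\varphi(V)]=\E\,\tr[\tau(V)\nabla^2\varphi(V)]$ for all smooth test functions $\varphi$; the symmetric matrix $\tau$ is called a Stein kernel. Put $\mathsf S^2=\E\|\tau(V)-I\|_F^2$ and $\mathsf I=\E|\nabla\log\rho(V)|^2$. Then $D(V)\le\frac12\mathsf S^2\log(1+\mathsf I/\mathsf S^2)$, and in particular $D(V)\le\frac12\mathsf S\sqrt{\mathsf I}$.
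\item \textit{Reverse hypercontractivity} (Borell 1982). If $V,V'$ are i.i.d.\ centered Gaussian vectors, $0<\varepsilon<1$, and $f\ge0$ is bounded and measurable, then
\[
\E\log\E\big[f(\sqrt{1-\varepsilon}\,V+\sqrt\varepsilon\,V')\mid V\big]\ge\varepsilon^{-1}\log\E\big[f(V)^\varepsilon\big].
\]
\end{itemize}

\subsubsection{The Posterior Correlation Matrix}

The first lemma says that the dependence in a Gaussian mixture is visible in the posterior mean of its correlation matrix.

\begin{lemma}\label{posterior}
Let $\Sigma$ be a random $n\times n$ correlation matrix with finitely many values and spectrum in $[1/\Lambda,\Lambda]$. Let $G$ be any random variable, and let $V_1,\dots,V_h$ be i.i.d.\ $N(0,\Sigma)$ given $(\Sigma,G)$. Then
\[
D(V_1,\dots,V_h\mid G)\le h\,\E\,c\big(\E[\Sigma\mid G,V_1,\dots,V_h]\big)+O(n\sqrt h).
\]
\end{lemma}

\begin{proof}
Let $\Sigma_j=\E[\Sigma\mid G,V_1,\dots,V_j]$, and let $\nu_j$ be the law of $V_{j+1}$ under the same conditioning. It is centered with covariance $\Sigma_j$, and $\tr\,\Sigma_j=n$. Therefore
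\[
\KL\big(\nu_j\,\|\,N(0,I)\big)=c(\Sigma_j)+\KL\big(\nu_j\,\|\,N(0,\Sigma_j)\big).
\]
Apply the HSI inequality conditionally to $\Sigma_j^{-1/2}V_{j+1}$. By Gaussian integration by parts it has Stein kernel $\Sigma_j^{-1/2}\Sigma_{j+1}\Sigma_j^{-1/2}$. Its law is a mixture of centered Gaussians with spectra in $[\Lambda^{-2},\Lambda^2]$, so $\mathsf I=O(n)$ by convexity of Fisher information. Hence
\[
\E\,\KL\big(\nu_j\,\|\,N(0,\Sigma_j)\big)\le O(\sqrt n)\big(\E\|\Sigma_{j+1}-\Sigma_j\|_F^2\big)^{1/2}.
\]
Since $\Sigma_j$ is a martingale, $\sum_j\E\|\Sigma_{j+1}-\Sigma_j\|_F^2\le n\Lambda^2$. Since $c$ is convex, $\E c(\Sigma_j)\le\E c(\Sigma_h)$. Summing over $j<h$ and using the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsubsection{Recovering Groups of Sites}

Call a function $W$ of $\pi$ \textit{readable from $Z$} if $H(W\mid Z^\pi)\le n\ell^{2/3}$. This is negligible compared with $H(\pi)\sim n\ell$.

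Let $A_{ij}\in\R^q$ collect the $(i,j)$ entries of $R_1,\dots,R_q$. A \textit{pair statistic} is a family of measurable functions $M_{ij}:\R^{n\times p}\to\R^q$ such that, for all $u$, all $i,j$ and all permutations $\sigma$,
\[
M_{\sigma(i)\sigma(j)}(u^\sigma)=M_{ij}(u),\qquad \sum_j|M_{ij}(u)|^2\le\kappa^2,
\]
where $\kappa\ge1$ is a fixed power of $\ell$. Put
\[
\mu_{ij}=\E M_{ij}(Z),\qquad s_i(Q)=\sum_{j\in Q}A_{ij}\cdot\mu_{ij}\quad(Q\subseteq[n]).
\]
Thus $s_i(Q)$ measures how much of the correlation between $i$ and $Q$ the statistic picks up. The next lemma is the main step of the paper. It shows that correlation can be picked up only within groups that can be reassembled from the shuffled sample.

\begin{lemma}\label{key}
For every pair statistic and all large $n$ there are a partition $\cP$, a set $F$ that is empty or a block of $\cP$, and a function $W$ of $\pi$, such that:
\begin{enumerate}
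\item[(a)] for all but $n/\ell$ of the sites $i\notin F$, with $B(i)$ the block containing $i$,
\[
|s_i(F)|+\big|s_i\big([n]\setminus B(i)\big)\big|=O(1/\ell);
\]
\item[(b)] $W$ is readable from $Z$, and $H(W)\ge r(\cP)\ell-o(n\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: the partition.} Put $\eta=1/(\kappa\ell^2)$ and call $A_{ij}$ large if $|A_{ij}|>\eta$. Let $A'$ be $A$ with its large entries set to zero, and define $s_i'$ like $s_i$ with $A'$ in place of $A$. Since $\sum_j|A_{ij}|^2\le q\Lambda^2$, each row has $O(\eta^{-2})$ large entries, and their norms sum to $O(1/\eta)$. By (A) and Schur's test, the map $(v_j)_j\mapsto(\sum_jA'_{ij}\cdot v_j)_i$ has operator norm at most $\omega$, where $\omega$ is a constant multiple of $1/\eta$.

Link two distinct sites $i,j$ if $A_{ij}$ is large and $\max(|\mu_{ij}|,|\mu_{ji}|)>\eta^2$. The link graph has degrees $O(\eta^{-2})$. Large off-diagonal entries of unlinked pairs contribute $O(\eta)$ to any $s_i(Q)$.

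Let $F_0$ be the union of the components of the link graph that have more than $\ell$ sites or contain a site with $|s_i'([n])|>1/\ell$. Obtain $F_{k+1}$ from $F_k$ by adding all components that contain a site with $|s_i'(F_k)|>1/\ell$. For some $k\le\ell$ we have $|F_{k+1}\setminus F_k|\le n/\ell$. Let $F=F_k$, and let $\cP$ consist of $F$ (if nonempty) and the remaining components.

If $i\notin F_{k+1}$, then $|s_i'(F)|\le1/\ell$ and $|s_i'([n])|\le1/\ell$, while $|s_i'(B(i))|\le\eta\sqrt\ell\,\kappa\le1/\ell$. No link leaves $B(i)$, so (a) follows.

\textit{Step 2: the variable $W$.} Choose a rooted spanning tree in each component. In a component of $F$ with at most $\ell$ sites, take as root a site $i$ that caused its inclusion, and call it a \textit{witness}. Thus $|s_i'(Q_i)|>1/\ell$ for some $Q_i\in\{[n],F_0,\dots,F_{k-1}\}$. Define $W=(W_1,\dots,W_n)$ by
\[
W_{\pi(i)}=\begin{cases}
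(\text{parent},\pi(j))&\text{if $i$ has parent $j$},\\
(\text{site},i)&\text{if $i$ is a root in $F$},\\
\text{blank}&\text{if $i$ is a root outside $F$}.
\end{cases}
\]
Given $W$, we can specify $\pi$ by placing the at most $|\cP|$ roots outside $F$, and then choosing for each non-root one of the $O(\eta^{-2})$ positions that point to its parent. Hence
\[
H(W)\ge\log n!-|\cP|\ell-O(n\log\ell)=r(\cP)\ell-o(n\ell).
\]

\textit{Step 3: weak guesses for $W$.} Let $S$ contain each site independently with probability $1/\ell$. For a witness $i$, the variable $\ell s_i'(S\cap Q_i)$ has mean $s_i'(Q_i)$ and variance at most $\ell\eta^2\kappa^2=\ell^{-3}$. By Chebyshev's inequality,
\begin{equation}\label{witness}
|s_i'(S\cap Q_i)|\ge1/(2\ell^2)
\end{equation}
fails with probability at most $4/\ell$. Fix a deterministic $S$ for which $|S|$ plus the number of failures is at most $5n/\ell$. Let $S'$ consist of $S$, the failing witnesses, and the roots of components with more than $\ell$ sites. Then $|S'|\le6n/\ell$.

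Let $G$ record the positions of the sites in $S'$. Let it also record, for every position, whether it holds a non-root, a root outside $F$ or a root in $F$, and for a witness the set $Q_i$. Then $H(G)=O(n\log\ell)$. Moreover, $G$ determines $W_a$ unless position $a$ holds a non-root or a witness outside $S'$. In these two cases we give weights to the candidate values of $W_a$, as functions of $G$ and a data matrix $u$:
\begin{align*}
w_a(\text{parent},b;\,u)&=\frac{|M_{ab}(u)|^2+|M_{ba}(u)|^2}{2\kappa^2},\\
w_a(\text{site},i';\,u)&=\frac1{\kappa^2\omega^2}\Big(\sum_{j\in S\cap Q}A'_{i'j}\cdot M_{a,\pi(j)}(u)\Big)^2,
\end{align*}
where $Q$ is the set recorded for position $a$. Each weight is at most $1$, and the sum over all positions and candidates is at most $2n$.

By equivariance, the weight of the true value at position $\pi(i)$, evaluated at $u^\pi$, is a function $f_i(u)$ that does not depend on $\pi$. By Jensen's inequality, together with the definition of a link or Eq.~\eqref{witness},
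\begin{equation}\label{weak}
0\le f_i\le1,\qquad \E f_i(Z)\ge\ell^{-O(1)}.
\end{equation}

\textit{Step 4: making the guesses reliable.} The mean in Eq.~\eqref{weak} might come from a rare event. To deal with this, use Eq.~\eqref{nugget} with $t=\ell^{-1/2}$, and put $\varepsilon=t/\Lambda$. Let $\Omega\preceq\Lambda I$ be the covariance of $Z$ as a vector in $\R^{np}$. Split $\sqrt t\,\xi=\sqrt\varepsilon\,Z'+\xi'$, with independent $Z'\sim N(0,\Omega)$ and $\xi'\sim N(0,tI-\varepsilon\Omega)$. Then $Z=\sqrt{1-\varepsilon}\,Z''+\sqrt\varepsilon\,Z'$, where $Z''\sim N(0,\Omega)$ is a function of $(Z_+,\xi')$. Jensen's inequality, reverse hypercontractivity and $f_i^\varepsilon\ge f_i$ give
\begin{equation}\label{boost}
\E\log\E[f_i(Z)\mid Z_+]\ge\E\log\E[f_i(Z)\mid Z'']\ge\varepsilon^{-1}\log\E f_i(Z)\ge-O(\sqrt\ell\log\ell).
\end{equation}

Now average the weights $w_a(\,\cdot\,;\sqrt{1-t}\,Z_+^\pi+\sqrt t\,\xi)$ over $\xi$. The averaged weights $\bar w_a$ are functions of $(Z_+^\pi,G)$, their total is at most $2n$, and the true value at position $\pi(i)$ gets weight $\E[f_i(Z)\mid Z_+]$. For any discrete $Y$ and any weights $w$, Gibbs' inequality gives $H(Y)\le-\E\log w(Y)+\sum_yw(y)$. Applying this conditionally to each undetermined $W_a$, and using Eq.~\eqref{boost},
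\[
H(W\mid Z_+^\pi)\le H(G)+\sum_aH(W_a\mid Z_+^\pi,G)=O(n\sqrt\ell\log\ell).
\]

It remains to pass from $Z_+$ to $Z$. Since $\pi\to Z_+^\pi\to Z^\pi$ is a Markov chain,
\[
H(W\mid Z^\pi)-H(W\mid Z_+^\pi)\le I(\pi;Z_+^\pi\mid Z^\pi)=I(\pi;Z_+^\pi)-I(\pi;Z^\pi).
\]
By Eq.~\eqref{conditioning}, $I(\pi;Z^\pi)=C([n])-D(Z^\pi)$, and likewise for $Z_+$. The noise in Eq.~\eqref{nugget} preserves the standard Gaussian law, so $D(Z^\pi)\le D(Z_+^\pi)$. The last display is therefore at most $C_+([n])-C([n])=O(n\sqrt\ell)$. Thus $H(W\mid Z^\pi)=O(n\sqrt\ell\log\ell)$, and $W$ is readable.
\end{proof}

\subsubsection{The Cost of Recovering a Group}

Next we show that whatever is read from the sample must be paid for by total correlation.

\begin{proposition}\label{cost}
There is a partition $\cP^*$ such that
\begin{enumerate}
\item[(a)] $D(Z^\pi)+r(\cP^*)\ell\le C(\cP^*)+o(n\ell)$;
\item[(b)] $H(W)\le C(\cP^*)+o(n\ell)$, uniformly over all $W$ readable from $Z$.
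\end{enumerate}
\end{proposition}

\begin{proof}
Let $h=\lceil\ell^{3/4}\rceil$. Put $Z_0=Z$, and obtain $Z_{k+1}$ from $Z_k$ by appending $h$ new fields of each type. Let
\[
\bar\Sigma_{\alpha,k}=\E[R_\alpha^\pi\mid Z_k^\pi],\qquad \phi_k=\sum_\alpha p_\alpha\,\E\,c(\bar\Sigma_{\alpha,k}).
\]
The sequence $\phi_k$ is nonnegative, nondecreasing and $O(n\ell)$. We can therefore fix $k\le\ell^{1/8}$ with $\phi_{k+1}-\phi_k=o(n\ell)$. Note that $kh=o(\ell)$.

We claim that every $W$ readable from $Z_k$ satisfies
\begin{equation}\label{claim}
D(Z^\pi)+H(W)\le\phi_k+o(n\ell).
\end{equation}
Let $V^\alpha_1,\dots,V^\alpha_h$ be the new columns of type $\alpha$ in $Z_{k+1}^\pi$. Given $\pi$, all columns are independent, and those of one type are identically distributed. Also, conditioning increases $D$. So the chain rule, Eq.~\eqref{conditioning} and Lemma~\ref{posterior} give
\begin{align*}
D(Z_k^\pi\mid W)&\le\sum_\alpha(p_\alpha+kh)\,D(V_1^\alpha\mid Z_k^\pi,W),\\
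h\,D(V_1^\alpha\mid Z_k^\pi,W)&\le D(V_1^\alpha,\dots,V_h^\alpha\mid Z_k^\pi,W)\\
&\le D(V_1^\alpha,\dots,V_h^\alpha\mid Z_k^\pi)+H(W\mid Z_k^\pi)\\
&\le h\,\E\,c(\bar\Sigma_{\alpha,k+1})+O(n\sqrt h)+n\ell^{2/3}.
\end{align*}
Hence $D(Z_k^\pi\mid W)\le\phi_{k+1}+o(n\ell)$. Since
\[
D(Z^\pi)+H(W)\le D(Z_k^\pi)+H(W)=D(Z_k^\pi\mid W)+H(W\mid Z_k^\pi),
\]
Eq.~\eqref{claim} follows.

By Bayes' formula $\bar\Sigma_{\alpha,k}=\Gamma_\alpha(Z_k^\pi)$, where the function $\Gamma_\alpha$ commutes with permutations and its values have spectrum in $[1/\Lambda,\Lambda]$. Thus $M_{ij}=\big((p_\alpha/p)(\Gamma_\alpha^{-1})_{ij}\big)_\alpha$ is a symmetric pair statistic for $Z_k$, with row norms $O(1)$. Let $\cP^*,F,W^*$ be given by Lemma~\ref{key}, and let $R_\alpha^*$ be $R_\alpha$ with the entries between different blocks set to zero.

We have $\E\,\tr[\Gamma_\alpha(Z_k)^{-1}R_\alpha]=\E\,\tr[\bar\Sigma_{\alpha,k}^{-1}R_\alpha^\pi]=n$. So Eq.~\eqref{taylor}, with $\Sigma=\Gamma_\alpha(Z_k)$ and $\Sigma'=R_\alpha^*$, gives
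\[
c(R_\alpha^*)\ge\E\,c(\bar\Sigma_{\alpha,k})+\tfrac12\E\,\tr\big[\Gamma_\alpha(Z_k)^{-1}(R_\alpha-R_\alpha^*)\big].
\]
Multiply by $p_\alpha$ and sum, using symmetry to rewrite the terms from rows in $F$:
\[
C(\cP^*)\ge\phi_k+\frac p2\sum_{i\notin F}\Big\{s_i\big([n]\setminus B(i)\big)+s_i(F)\Big\}.
\]
Every term in braces is $O(1)$, and all but $n/\ell$ of them are $O(1/\ell)$. Therefore $\phi_k\le C(\cP^*)+O(n)$. Part (a) is now Eq.~\eqref{claim} for $W^*$. Part (b) follows too, because a variable readable from $Z$ is readable from $Z_k$.
\end{proof}

\begin{theorem}\label{entropy}
The divergence of the shuffled sample from an i.i.d.\ sample is
\[
D(Z^\pi)=\max_\cP\sum_{B\in\cP}\big\{C(B)-(|B|-1)\log n\big\}+o(n\log n).
\]
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{cost}(a). For the lower bound fix $\cP$. Let $\rho$ be the density, relative to the standard Gaussian, of the law that agrees with that of $Z$ on each block and makes the blocks independent. Then $\E\log\rho(Z)=C(\cP)$. The symmetrization of $\rho$ is also a density, so
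\[
D(Z^\pi)\ge\E\log\Big\{\frac1{n!}\sum_\sigma\rho(Z^\sigma)\Big\}.
\]

Fix an integer $b$ and $\varepsilon>0$. At least $|\cP|-n/b$ blocks have at most $b$ sites. Sort them into $O_{b,\varepsilon}(1)$ classes, so that blocks in a class have equal size and their matrices $R_\alpha[B]$ agree entrywise within $\varepsilon$. Let $\mathcal G$ be the group that permutes the blocks of each class, keeps the order of sites within blocks, and fixes all other sites. Since $\log N!\ge N\ell-n$ for $0\le N\le n$,
\[
\log|\mathcal G|\ge(|\cP|-n/b)\ell-O_{b,\varepsilon}(n).
\]
The function $\log\rho$ is a constant plus a sum of quadratic forms of bounded operator norm, one for each block and field. Hence $\E\log\rho(Z^\sigma)\ge C(\cP)-O(b\varepsilon n\ell)$ for $\sigma\in\mathcal G$. Restricting the sum to $\mathcal G$ and applying Jensen's inequality gives
\[
D(Z^\pi)\ge C(\cP)-r(\cP)\ell-O(b^{-1}+b\varepsilon)\,n\ell-O_{b,\varepsilon}(n).
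\]
Take $\varepsilon=b^{-2}$, and let $n\to\infty$ and then $b\to\infty$.
\end{proof}

\subsection{Criterion for CV Validity}

Theorem~\ref{entropy} is accurate to $o(\log n)$ per observation. This is too coarse for CV, where a single leaked bit about each held-out response can produce a constant bias. A second use of Lemma~\ref{key} closes the gap. Let $\delta(Z)$ be the total variation distance between the law of $Z^\pi$ and the law obtained by replacing its first row with an independent $N(0,I_p)$ vector.

\begin{proposition}\label{leak}
If $\Psi_\lambda=o(n\ell)$ for some fixed $\lambda\in(0,1)$, then $\delta(Z)\to0$.
\end{proposition}

\begin{proof}
Use Eq.~\eqref{nugget} with $t=1/\ell$, and apply Proposition~\ref{cost} to $Z_+$. By the hypothesis, Eq.~\eqref{continuity} and part (a),
\[
C_+(\cP^*)\le\lambda\,r(\cP^*)\ell+o(n\ell)\le\lambda\,C_+(\cP^*)+o(n\ell).
\]
So $C_+(\cP^*)=o(n\ell)$. By part (b), every $W$ readable from $Z_+$ has entropy $o(n\ell)$.

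Both laws in the definition of $\delta(Z)$ are exchangeable in the last $n-1$ rows. Therefore there is a function $g$ with values in $[0,1]$, symmetric in these rows, such that
\[
\delta(Z)=\frac1n\sum_i\beta_i,\qquad \beta_i=\E\,g(z_i;Z_{-i})-\E\,g(z';Z_{-i}),
\]
where $z'\sim N(0,I_p)$ is independent of everything else. Put $g_i(u)=g(u_i;u_{-i})$ and $\tilde g_i(u)=\E\,g_i(\sqrt{1-t}\,u+\sqrt t\,\xi)$. Let $u^{i,v}$ be $u$ with row $i$ replaced by $vu_i+\sqrt{1-v^2}\,z'$. Then $\beta_i=\E\tilde g_i(Z_+^{i,1})-\E\tilde g_i(Z_+^{i,0})$.

The function $\tilde g_i$ has bounded derivatives. Only the covariances between row $i$ and the other rows of $Z_+^{i,v}$ depend on $v$, and they are proportional to $v$. Gaussian integration by parts therefore gives
\[
\beta_i=\sum_{j\ne i}A^+_{ij}\cdot\E M_{ij}(Z_+),\qquad
\big(M_{ij}(u)\big)_\alpha=\int_0^1\E\sum_{e\text{ of type }\alpha}(\partial_{ie}\partial_{je}\tilde g_i)(u^{i,v})\,dv.
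\]
Here $e$ runs over columns, $A^+$ is the array $A$ for $Z_+$, and $M_{ii}=0$. For $j\ne i$,
\[
\partial_{ie}\partial_{je}\tilde g_i(u)=\frac{1-t}{t}\,\E\big[g_i(\sqrt{1-t}\,u+\sqrt t\,\xi)\,\xi_{ie}\xi_{je}\big].
\]
The variables $p_\alpha^{-1/2}\sum_{e\text{ of type }\alpha}\xi_{ie}\xi_{je}$, indexed by $(j,\alpha)$, are orthonormal. Bessel's inequality gives $\sum_j|M_{ij}(u)|^2\le p/t^2=O(\ell^3)$. Together with the symmetry of $g$, this shows that $M$ is a pair statistic.

Apply Lemma~\ref{key} to $Z_+$ and $M$. The resulting $W$ has entropy $o(n\ell)$, so $r(\cP)=o(n)$. At most $2r(\cP)$ sites lie in blocks of size two or more. Hence all but $o(n)$ sites are singleton blocks outside $F$ to which Lemma~\ref{key}(a) applies. For these sites $\beta_i=s_i([n]\setminus\{i\})=O(1/\ell)$, and for the others $|\beta_i|\le1$.
\end{proof}

\begin{theorem}\label{valid}
Suppose that $\theta_n(\lambda)\to0$ for some $\lambda\in(0,1)$. Then
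\[
\sup|w_{cv}|\to0,
\]
where the supremum is over all kernels $P$, all algorithms, and all losses with values in $[0,1]$. If in addition $K=o(n)$, then $\sup\E(CV-\Err)^2\to0$.
\end{theorem}

\begin{proof}
Let $\Psi_\lambda(U)$ be $\Psi_\lambda$ computed for the sites in $U$. Only $\lambda$-dense blocks contribute positively to it, and by Eq.~\eqref{increment} each contributes $O(\ell|B|)$. So $\E\Psi_\lambda(U)=O(n\ell)\,\theta_n(\lambda)=o(n\ell)$. The submatrix $Z_U$ satisfies (A), and replacing $\ell$ by $\log|U|$ changes $\Psi_\lambda(U)$ by $O(n)$. Proposition~\ref{leak} holds for every deterministic sequence of such submatrices, so $\E\,\delta(Z_U)\to0$.

A held-out observation and its training list arise by applying $P$ to the rows of $Z_U$ in random order. Replacing the first row by an independent one turns the held-out observation into a prediction point. Thus $|w_{cv}|\le\E\,\delta(Z_U)$.

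If $K=o(n)$, let $U'$ be a uniformly random set of $m+2$ sites. By Eq.~\eqref{increment}, adding a site raises $\Psi_\lambda$ by at most $O(\ell)$, so $\E\,\delta(Z_{U'})\to0$ as well. For $i$ in fold $k$ let $d_i=L(y_i,\hat y(x_i;T_{-k}))-\Err_k\in[-1,1]$. For distinct $i,j$ in this fold, $d_id_j$ has mean zero once observation $i$ is replaced by a prediction point. Hence $|\E d_id_j|\le2\E\,\delta(Z_{U'})$. Averaging within each fold, and then over folds, gives $\E(CV-\Err)^2\le K/n+2\E\,\delta(Z_{U'})$.
\end{proof}

\subsection{CV Failure}

On the other side of the threshold, CV fails in the way that is seen in applications: it finds skill in meaningless covariates.

\begin{theorem}\label{invalid}
Suppose that $\liminf\theta_n(\lambda)>0$ for some $\lambda>1$. Set aside one field of each type, and let the covariates be all the other fields. One of the fields set aside can be chosen as the response so that, under squared error loss, some algorithm that is linear in the training responses has
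\[
\limsup\E\,CV<1,
\]
although every algorithm has $\Err\ge1$. The same algorithm has $\liminf w_{cv}>0$ for a fixed loss with values in $[0,1]$.
\end{theorem}

\begin{proof}
Since $y_{te}\sim N(0,1)$ is independent of $x_{te}$ and of the data, $\Err\ge1$.

Let $X$ be the covariate matrix of one held-out observation (in row $1$) and its training list, and let $U$ be their set of sites. Partitioning $U$ into $\lambda$-dense sets and singletons shows that $\E\Psi_1(U)\ge\frac12(\lambda-1)\theta_n(\lambda)\,n\ell$. Omitting $q$ fields changes $\Psi_1(U)$ by $O(n)$, and $H(U)\le n\log2$. By Eq.~\eqref{conditioning} and Theorem~\ref{entropy},
\[
D(X)\ge D(X\mid U)-H(U)\ge\tfrac12(\lambda-1)\theta_n(\lambda)\,n\ell-o(n\ell).
\]
Let $\Sigma_\alpha$ be $R_\alpha[U]$ with its rows and columns in the order of $X$, and let $\bar\Sigma_\alpha=\E[\Sigma_\alpha\mid X]$. Applying Lemma~\ref{posterior} to one type at a time, and using the convexity of $c$, gives
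\[
D(X)\le\sum_\alpha p_\alpha\,\E\,c(\bar\Sigma_\alpha)+O(n\sqrt\ell).
\]
So for some $\alpha=\alpha(n)$ the ratio $\E c(\bar\Sigma_\alpha)/n$ is bounded away from zero. By Eq.~\eqref{taylor} with $\Sigma=I$, so is $\E\|\bar\Sigma_\alpha-I\|_F^2/n$.

Take the response to be of this type. Its conditional second moment matrix given $X$ is $\bar\Sigma_\alpha$. Write
\[
\bar\Sigma_\alpha=\begin{pmatrix}1&\zeta^t\\ \zeta&\Gamma\end{pmatrix},\qquad \hat y=\zeta^t\Gamma^{-1}y_{-1},
\]
where $y_{-1}$ is the vector of training responses. This is an algorithm, since $\zeta$ and $\Gamma$ depend only on the query and the training covariates. It satisfies
\begin{equation}\label{krige}
\E\,CV=\E\frac1{(\bar\Sigma_\alpha^{-1})_{11}}=1-\E\,\zeta^t\Gamma^{-1}\zeta\le1-\frac{\E\|\bar\Sigma_\alpha-I\|_F^2}{\Lambda(m+1)},
\end{equation}
where the last step uses the exchangeability of the rows. This proves the first claim.

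For the second, take $L(y,\hat y)=\min\{(y-\hat y)^2,b\}/b$. Truncation can only lower the CV error. Also $b\,\Err\ge\E\min\{y_{te}^2,b\}$, because the normal density is symmetric and unimodal. The right side tends to $1$ as $b\to\infty$, so a large fixed $b$ suffices.
\end{proof}

When the correlation is spread evenly over the sample, the transition is complete and the worst case can be computed.

\begin{corollary}\label{jump}
Let $q=1$, $R=R_1$ and $p/\log n\to\gamma$. Suppose that $c(R)/n\to J>0$, and that $c(R[B])\le(J+o(1))(|B|-1)$ uniformly over nonempty $B$. Let one field be the response and the others the covariates. Then, for LOO with squared error loss,
\[
\inf_{\text{algorithms}}\E\,CV=o(1)+\begin{cases}1&\text{if }\gamma J<1,\\[2pt] n^{-1}\sum_i1/(R^{-1})_{ii}&\text{if }\gamma J>1.\end{cases}
\]
\end{corollary}

\begin{proof}
If $\gamma J<\lambda<1$, then $\Psi_\lambda=0$ for large $n$, and so $\delta(Z)\to0$. Let $\hat y$ be the conditional mean of the held-out response $y_1$ given the query and the training list. Its error is $1-\E y_1\hat y$. The law of $(y_1,\hat y)$ is within $2\delta(Z)$ of the product of its marginals in total variation, and both variables have fourth moment at most $3$. Hence $\E y_1\hat y\to0$.

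Let $\gamma J>1$. The stated value is the smallest possible error when the sites are revealed, so it is a lower bound. For $p'$ fields with $\ell/J\le p'\le p$, Theorem~\ref{entropy} gives divergence $n(p'J-\ell)+o(n\ell)$. Apply Lemma~\ref{posterior} with $G$ the first $\lceil\ell/J\rceil$ columns of $X$ and $V_1,\dots,V_h$ the others, so that $h$ is of order $\ell$. With $\bar\Sigma=\E[R^\pi\mid X]$, we obtain $\E c(\bar\Sigma)\ge nJ-o(n)=c(R)-o(n)$. Eq.~\eqref{taylor} then yields $\E\|R^\pi-\bar\Sigma\|_F^2=o(n)$. On matrices with spectrum in $[1/\Lambda,\Lambda]$, the map $\Sigma\mapsto(1/(\Sigma^{-1})_{ii})_i$ is Lipschitz from the Frobenius to the Euclidean norm. So the algorithm in Eq.~\eqref{krige} attains the bound up to $o(1)$.
\end{proof}

\subsubsection{Interpretation of the Results}

By Eq.~\eqref{increment} applied to them alone, a bounded number of fields changes $C(B)$ by $O(|B|-1)$. They therefore have no effect on the criterion. In Eq.~\eqref{example}, the validity of CV is thus decided by the covariates. The correlation of the residuals does not move the threshold, although it affects the size of the bias once the threshold is crossed.

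In particular, suppose that the covariates are i.i.d.\ and the response depends on a bounded number of fields satisfying (A). Then $w_{cv}\to0$ for every algorithm and bounded loss, even though the distributional condition of Rabinowicz and Rosset (2022) fails. Supplying coordinates or cluster labels to the algorithm removes this protection, and then a correction such as theirs is needed.

Theorem~\ref{valid} also applies to model selection. If $K=o(n)$, the minimizer of $CV$ among a fixed number of algorithms has $\Err$ within $o_P(1)$ of the smallest.

\subsection{Comparison with Other Results}

Most earlier theory treats particular predictors, such as smoothers (Opsomer, Wang and Yang 2001), autoregressions with uncorrelated errors (Bergmeir, Hyndman and Koo 2018) and linear predictors (Rabinowicz and Rosset 2022). Blocking (Burman, Chow and Nolan 1994; Roberts et al.\ 2017) changes the folds instead. Wadoux et al.\ (2021) defend random folds for a different target, namely prediction within the same realization.

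The idea that leakage works through identifying features appears informally in Little et al.\ (2017). The closest formal result is by Young (2026). In a model where all members of a block share one feature value and one label, Young shows that random folds are accurate for the majority rule and inconsistent for interpolating rules. Neighbors are identified perfectly in that model. Theorems~\ref{valid} and~\ref{invalid} locate the point where identification becomes possible, and show that below it even interpolating rules are evaluated correctly. We know of no earlier criterion that is both necessary and sufficient for all algorithms.

The level $\log n$ is familiar from database alignment (Dai, Cullina and Kiyavash 2019). Wang and Hu (2026) find sharp thresholds for matching several shuffled views of independent objects. Their thresholds are expressed through the partitions used in info-clustering (Chan et al.\ 2016), and $\Psi_\lambda$ is a functional of that kind. Their model is the matching analogue of Section~\ref{clusters}. Theorem~\ref{entropy} needs no independent objects, and its blocks may be as large as the sample. Related problems are covariance alignment, for which Han, Rigollet and Stepaniants (2023) give minimax rates; shuffles of independent observations (Han and Niles-Weed 2024); and planted subgraphs with independent noise (Lee et al.\ 2025).

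Three devices in the proofs have precedents. Revealing a few random labels follows Montanari (2008). Using reverse hypercontractivity to amplify a rare event follows Liu, van Handel and Verd\'u (2020). The entropy balance in Eq.~\eqref{claim} is in the spirit of the Maxwell construction of M\'easson, Montanari and Urbanke (2008).

\section{SPECIFIC CORRELATION SETTINGS}\label{settings}

In this section $q=1$ and $p/\log n\to\gamma$. We call CV valid or invalid according to whether Theorem~\ref{valid} or Theorem~\ref{invalid} applies.

\subsection{Spatial and Temporal Data}

Let the sites form a cube in $\mathbb Z^d$. Let the fields be stationary, with a nonconstant spectral density $f$ that is bounded away from zero and infinity. Write $\langle\cdot\rangle$ for the average over frequencies, so that $\langle f\rangle=1$, and put
\[
J=-\tfrac12\langle\log f\rangle>0.
\]
By the Szeg\H{o}--Kolmogorov formula (Helson and Lowdenslager 1958), the variance at a site given its lexicographic past is $e^{-2J}$. Conditioning on fewer sites increases the variance, so listing $B$ lexicographically gives $c(R[B])\le(|B|-1)J$. By martingale convergence, $c(R[B])/|B|\to J$ along growing cubes.

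If $\gamma J<1$, there are thus no $\lambda$-dense sets for some $\lambda<1$ and all large $n$. If $\gamma J>1$, a cube of large fixed size is $\lambda$-dense for some $\lambda>1$. The sample contains order $n$ disjoint copies of it, and each lies in $U$ with probability bounded away from zero. Hence, for every $K$, CV is valid below and invalid above
\[
p^*=\frac{2\log n}{-\langle\log f\rangle}.
\]
Corollary~\ref{jump} applies, and $n^{-1}\sum_i1/(R^{-1})_{ii}$ tends to the kriging variance $1/\langle1/f\rangle$. For AR(1) series with coefficient $0.9$, for example, $p^*\approx1.2\log n$. At this point the limiting $R^2$ that LOO can report for meaningless covariates jumps from $0$ to about $0.895$.

\subsection{Clustered Data}\label{clusters}

Consider independent clusters of fixed size $b\ge2$, with intraclass correlation $\varrho\in(0,1)$. For $j$ sites in one cluster, $c(R[B])$ equals
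\[
c_j=-\tfrac12\big\{(j-1)\log(1-\varrho)+\log(1+(j-1)\varrho)\big\}.
\]
The increments of $c_j$ increase and $c_1=0$, so $c_j/(j-1)$ is largest at $j=b$. Total correlation adds over clusters, and each cluster lies in $U$ with probability bounded away from zero. For every $K$ the threshold is therefore $p^*=(b-1)\log n/c_b$. Below it, holding out whole clusters is asymptotically unnecessary.

\subsection{Dense Weak Correlation}

Let $Y$ be a symmetric conference matrix: it has zero diagonal, other entries $\pm1$, and $Y^2=(n-1)I$. Such matrices exist for infinitely many $n$. Put $R=I+\beta Y/\sqrt{n-1}$, with $0<\beta<1$. Every pairwise correlation is $O(n^{-1/2})$, yet $c(R)=nJ$ with $J=-\frac14\log(1-\beta^2)$.

The eigenvalues $v$ of $Y[B]/\sqrt{n-1}$ lie in $[-1,1]$, with mean $0$ and mean square $(|B|-1)/(n-1)$. On this interval $-\frac12\log(1+\beta v)$ lies below its chord by at least $a(1-v^2)$, for some $a\in(0,J)$. Hence
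\[
c(R[B])\le|B|\Big(J-a\,\frac{n-|B|}{n-1}\Big).
\]
For small sets, Eq.~\eqref{taylor} gives $c(R[B])=O(|B|^2/n)$. So Corollary~\ref{jump} applies. When $\gamma J>1$, LOO can report an error of $1-\beta^2$, although no two observations are appreciably correlated. Here the number of folds matters: if $1/J<\gamma<1/(J-a/2)$, then LOO is invalid while two-fold CV is valid.

\section{Conclusion and Discussion}

For the models considered here, correlation harms CV with random folds exactly when the observations carry enough information to be matched to one another. The required amount is $\log n$ per additional member of a group. Below this level, ordinary CV estimates the error on a new realization for every algorithm, with no correction and no knowledge of the covariance. Above it, covariates that are independent of the response can appear predictive.

The results have several limits. They are first-order asymptotic statements, they do not decide the critical case $\lambda=1$, and the proofs give no useful error bounds at moderate sample sizes. Assumption (A) covers increasing-domain sampling with a nugget effect and summable correlations, as well as clusters of bounded size. It excludes infill sampling and growing clusters with a fixed intraclass correlation. Finally, the algorithm in Theorem~\ref{invalid} uses the true correlation matrices and may be expensive to compute. How close random forests and neural networks come to the threshold remains open.

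\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\small
\item Bergmeir, C., Hyndman, R. J., and Koo, B. (2018), ``A Note on the Validity of Cross-Validation for Evaluating Autoregressive Time Series Prediction,'' \textit{Computational Statistics \& Data Analysis}, 120, 70--83.
\item Borell, C. (1982), ``Positivity Improving Operators and Hypercontractivity,'' \textit{Mathematische Zeitschrift}, 180, 225--234.
\item Burman, P., Chow, E., and Nolan, D. (1994), ``A Cross-Validatory Method for Dependent Data,'' \textit{Biometrika}, 81, 351--358.
\item Chan, C., Al-Bashabsheh, A., Zhou, Q., Kaced, T., and Liu, T. (2016), ``Info-Clustering: A Mathematical Theory for Data Clustering,'' \textit{IEEE Transactions on Molecular, Biological and Multi-Scale Communications}, 2, 64--91.
\item Dai, O. E., Cullina, D., and Kiyavash, N. (2019), ``Database Alignment with Gaussian Features,'' arXiv:1903.01422.
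\item Fourcade, Y., Besnard, A. G., and Secondi, J. (2018), ``Paintings Predict the Distribution of Species, or the Challenge of Selecting Environmental Predictors and Evaluation Statistics,'' \textit{Global Ecology and Biogeography}, 27, 245--256.
\item Han, Y., and Niles-Weed, J. (2024), ``Approximate Independence of Permutation Mixtures,'' arXiv:2408.09341.
\item Han, Y., Rigollet, P., and Stepaniants, G. (2023), ``Covariance Alignment: From Maximum Likelihood Estimation to Gromov--Wasserstein,'' arXiv:2311.13595.
\item Helson, H., and Lowdenslager, D. (1958), ``Prediction Theory and Fourier Series in Several Variables,'' \textit{Acta Mathematica}, 99, 165--202.
\item Ledoux, M., Nourdin, I., and Peccati, G. (2015), ``Stein's Method, Logarithmic Sobolev and Transport Inequalities,'' \textit{Geometric and Functional Analysis}, 25, 256--306.
\item Lee, D., Pernice, F., Rajaraman, A., and Zadik, I. (2025), ``The Fundamental Limits of Recovering Planted Subgraphs,'' arXiv:2503.15723.
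\item Little, M. A., et al.\ (2017), ``Using and Understanding Cross-Validation Strategies. Perspectives on Saeb et al.,'' \textit{GigaScience}, 6.
\item Liu, J., van Handel, R., and Verd\'u, S. (2020), ``Second-Order Converses via Reverse Hypercontractivity,'' \textit{Mathematical Statistics and Learning}, 2, 103--163.
\item M\'easson, C., Montanari, A., and Urbanke, R. (2008), ``Maxwell Construction: The Hidden Bridge Between Iterative and Maximum a Posteriori Decoding,'' \textit{IEEE Transactions on Information Theory}, 54, 5277--5307.
\item Montanari, A. (2008), ``Estimating Random Variables from Random Sparse Observations,'' \textit{European Transactions on Telecommunications}, 19, 385--403.
\item Opsomer, J., Wang, Y., and Yang, Y. (2001), ``Nonparametric Regression with Correlated Errors,'' \textit{Statistical Science}, 16, 134--153.
\item Ploton, P., et al.\ (2020), ``Spatial Validation Reveals Poor Predictive Performance of Large-Scale Ecological Mapping Models,'' \textit{Nature Communications}, 11, 4540.
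\item Rabinowicz, A., and Rosset, S. (2022), ``Cross-Validation for Correlated Data,'' \textit{Journal of the American Statistical Association}, 117, 718--731; arXiv:1904.02438.
\item Roberts, D. R., et al.\ (2017), ``Cross-Validation Strategies for Data with Temporal, Spatial, Hierarchical, or Phylogenetic Structure,'' \textit{Ecography}, 40, 913--929.
\item Wadoux, A. M. J.-C., Heuvelink, G. B. M., de Bruin, S., and Brus, D. J. (2021), ``Spatial Cross-Validation Is Not the Right Way to Evaluate Map Accuracy,'' \textit{Ecological Modelling}, 457, 109692.
\item Wang, R., and Hu, J. (2026), ``Shared Information Governs Multi-View Planted Matching,'' arXiv:2611.32892.
\item Young, R. (2026), ``Memorization Justifies Spatial Cross-Validation: A Minimax Theory of Fold Geometry Under Dependence,'' arXiv:2612.07170.
\end{list}

\end{document}
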